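\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}/\mathcal{I}}
\newcommand{\IF}{\mathcal{I}/\mathcal{F}}
\newcommand{\FF}{\mathcal{F}/\mathcal{F}}

\title{Record trees of random walks with arbitrary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
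Join each time of a random walk to the first later time at which the walk is at least as high. For integer walks that are skip-free to the left, Roy Choudhury showed that the resulting record tree is a unimodular version of a Galton-Watson tree. We give the distribution of the record tree for every step law on the real line, and we find the exact range of the Galton-Watson description: it holds if and only if the downward steps are memoryless on the group generated by the walk. Neither result needs a moment assumption. We then solve the inverse problem for all walks whose mean exists in $[-\infty,\infty]$: the ordered record tree determines the step law up to scaling and an explicit thinning operation. Among non-lattice laws it determines the step law up to scaling alone.
\end{abstract}

\section{Introduction}

Consider an i.i.d.\ sequence $X=(X_n)_{n\in\Z}$ of real random variables with law $\mu$, and the two-sided walk given by $S_0=0$ and $S_{n+1}-S_n=X_n$. The record of an integer $i$ is
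\[
R(i)=\min\{n>i: S_n\ge S_i\},
\]
with $R(i)=i$ if there is no such $n$. The record graph has vertex set $\Z$ and an edge from $i$ to its parent $R(i)$ whenever $R(i)>i$. Siblings are ordered as integers. We call the component of $0$, rooted at $0$, the \emph{record tree}, and denote it by $[T,0]$.

Roy Choudhury \cite{RC} identified $[T,0]$ when $\mu$ is carried by $\{-1,0,1,\dots\}$ and has finite mean. According as the mean is negative, zero or positive, it is a Typically rooted Galton-Watson Tree, an Eternal Galton-Watson Tree, or a unimodularised bi-variate Eternal Kesten Tree. Baccelli and Roy Choudhury \cite{BRC} allow the mean to be infinite, but keep the skip-free assumption. This leaves three questions.
\begin{enumerate}
\item What is the distribution of $[T,0]$ for an arbitrary $\mu$?
\item For which $\mu$ is the Galton-Watson description true?
\item Which step laws have the same record tree?
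\end{enumerate}

The first question is answered in Theorem~\ref{thm:law}. The record tree is built from multi-type Galton-Watson trees whose types are ladder heights. It is finite, one-ended or two-ended according as the walk drifts to $-\infty$, oscillates or drifts to $+\infty$. The phase transition theorem of \cite{RC,BRC} for stationary ergodic increments is also extended, to real increments with no mean (Theorem~\ref{thm:phase}). This decides between the two classes that those works leave possible at mean zero.

The second question is answered in Theorem~\ref{thm:GW}. The Galton-Watson description holds in exactly two cases:
\begin{itemize}
\item the downward steps are exponential;
\item the walk lives on a lattice $h\Z$ and the downward steps are geometric on $\{h,2h,\dots\}$, possibly constant equal to $h$.
\end{itemize}
In both cases the upward steps are otherwise arbitrary. For every other walk the description fails, even for the unordered tree, and even for the joint law of the numbers of vertices and of leaves in the descendant tree of the root.

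The third question is answered in Theorem~\ref{thm:rigid} whenever one of the two laws has a mean in $[-\infty,\infty]$. The ordered record trees have the same distribution if and only if, up to scale, the laws are equal or one is a thinning of the other (Definition~\ref{def:thin}). For instance, a non-lattice walk with a Gaussian record tree must be Gaussian, with the same ratio of mean to standard deviation. We do not settle the third question when $\E X_0^+=\E X_0^-=\infty$.

The coding of Galton-Watson trees by skip-free walks is classical \cite{BK,LG}. For general walks, the i.i.d.\ ladder structure behind Theorem~\ref{thm:law} is known from the preemptive last-in-first-out queue \cite{Fa,Ya,Sh,Li}, and that theorem is the elementary part of this work. The sufficiency of exponential steps in Theorem~\ref{thm:GW} is close to the branching structure of the $M/G/1$ queue \cite{Sh}. Exponential laws also characterize the level-set trees that are binary Galton-Watson trees with exponential edge lengths \cite{Pi,KZ}, and the Poisson process has many characterizations through residual lives (see \cite{GG}). In those results lengths are observed, whereas the record tree retains only comparisons. Short ordinal patterns are used to tell step laws apart in \cite{MZO}. Our proof of Theorem~\ref{thm:rigid} uses Baxter's identity \cite{Ba} and ends with an application of Kwa\'snicki's theorem \cite{Kw}. We have not found the necessity parts of Theorems~\ref{thm:GW} and~\ref{thm:rigid} in the literature.

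Section~\ref{sec:prelim} collects the background. Section~\ref{sec:record} treats the phases and the distribution of the tree. Section~\ref{sec:renewal} shows that the tree carries the same information as the interleaving of two renewal processes. Sections~\ref{sec:GW} and~\ref{sec:rigid} answer the second and third questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

A \emph{step law} is a probability $\mu$ on $\R$ that charges both $(-\infty,0)$ and $(0,\infty)$. For the remaining laws, all components of the record graph are paths. Put $q=\mu((-\infty,0))$ and $p=1-q$. Let $Y\sim F$ be distributed as $-X_0$ given $X_0<0$, and let $Z\sim G$ be distributed as $X_0$ given $X_0\ge0$. Write $\check G$ for the law of $-Z$. Let $(A_k)_{k\ge0}$ and $(B_l)_{l\ge0}$ be independent renewal processes with steps $F$ and $G$, started at $0$. Objects attached to a second step law $\mu'$ carry a prime.

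Let $\Gamma$ be the closed subgroup of $\R$ generated by the support of $\mu$. Either $\Gamma=h\Z$ with $h>0$, or $\Gamma=\R$, in which case we set $h=0$ and call $\mu$ \emph{non-lattice}. A law is \textbf{memoryless on $\Gamma$} if it is exponential when $\Gamma=\R$, and geometric on $\{h,2h,\dots\}$ (possibly $\delta_h$) when $\Gamma=h\Z$. The Laplace transform of a measure $\nu$ on $[0,\infty)$ is $\hat\nu(u)=\int e^{-ux}\nu(dx)$.

\subsection{Unimodular Family Trees}

We follow \cite{BHK,RC}. Write $D(i)$ for the descendant tree of $i$, including $i$. If $X$ is stationary, then $[T,0]$ is unimodular. It is therefore finite (class $\FF$), or infinite with all $D(i)$ finite (class $\II$, one end), or its vertices with infinite $D(i)$ form a bi-infinite path (class $\IF$, two ends).

The \emph{typical re-rooting} of a finite random tree $\cT$ is the law
\[
\phi\mapsto\E\sum_{v\in\cT}\phi(\cT,v)\Big/\E|\cT|.
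\]
The \emph{typically rooted joining} of a stationary sequence of finite trees, called bushes, is obtained by joining their roots in a line and choosing the root in the bush of index $0$ by the same formula. A unimodular tree of class $\IF$, conditioned to have its root on the bi-infinite path, has a stationary sequence of bushes, and the unconditioned tree is their typically rooted joining \cite{BHK}.

The three trees of \cite{RC} are as follows, with $GW(\pi)$ the Galton-Watson tree of offspring law $\pi$.
\begin{itemize}
\item $TGWT(\pi)$ is the typical re-rooting of a subcritical $GW(\pi)$.
\item $EGWT(\pi)$ is a critical $GW(\pi)$ completed by an infinite line of ancestors with size-biased offspring.
\item The unimodularised $EKT(\alpha,\beta)$ is the typically rooted joining of i.i.d.\ bushes, each made of a root with offspring law $\alpha$ carrying independent subcritical $GW(\beta)$ trees.
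\end{itemize}

\subsection{Classical results}

\begin{itemize}
\item[(R1)] \emph{Renewal theorem} \cite[Ch.~XI]{Fe}. Consider a renewal process with step $Y\ge0$ and $m=\E Y>0$. If $m=\infty$, its overshoot over level $t$ tends to infinity in probability as $t\to\infty$. If $m<\infty$ and $Y$ is non-arithmetic, the overshoot converges in law to the density $\PP(Y>x)/m$. If $m<\infty$ and $Y$ has span $a$, the strict overshoot over $na$ converges in law to a variable $V$ with $\PP(V=ja)=a\PP(Y\ge ja)/m$, $j\ge1$.
\item[(R2)] \emph{Sparre Andersen's identity} \cite[Ch.~XII]{Fe}. If $\tau=\inf\{n\ge1:S_n<0\}$ and $0<z<1$, then $-\log(1-\E z^\tau)=\sum_{n\ge1}z^n\PP(S_n<0)/n$.
\item[(R3)] \emph{Wiener's lemma} \cite{GRS}. An element $\nu$ of the convolution algebra $\mathbb C\delta_0\oplus L^1[0,\infty)$, or of $\ell^1(h\Z_{\ge0})$, is invertible if $\nu(\{0\})\ne0$ and $\hat\nu$ has no zero in $\{\operatorname{Re}u\ge0\}$.
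\item[(R4)] \emph{Kwa\'snicki's theorem} \cite{Kw}. Let $\nu,\nu'$ be probabilities on $\R$ with $\nu((0,\infty))>0$. If $\nu^{*n}$ and $\nu'^{*n}$ coincide on $(0,\infty)$ for all $n\ge1$, then $\nu=\nu'$.
\end{itemize}

\section{Record map and phase transitions}\label{sec:record}

\subsection{Properties of the record map}

Let $K(i)=\sup\{j<i:S_j>S_i\}$. The \textbf{gap} of $i$ is $H(i)=S_{K(i)}-S_i$, with $H(i)=\infty$ if $K(i)=-\infty$. The first part of the next lemma is the description of descendants in \cite{RC}.

\begin{lemma}\label{lem:det}
The following holds for every real sequence $X$ and every $i\in\Z$.
\begin{enumerate}
\item $D(i)=\{j:K(i)<j\le i\}$.
\item Put $c_1=i-1$, and $c_{k+1}=K(c_k)$ as long as $H(c_k)<\infty$. The children of $i$ are the $c_k$ such that $H(c_1)+\dots+H(c_{k-1})\le X_{i-1}$. If there are $d<\infty$ of them, then
\[
H(i)=H(c_1)+\dots+H(c_d)-X_{i-1}.
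\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $K(i)<j<i$, then $S_j\le S_i$, so $j<R(j)\le i$. Iterating gives $j\in D(i)$. Conversely, let $j\in D(i)$. The values of $S$ along $j,R(j),\dots,i$ are non-decreasing, and each dominates the values taken before the next one. So $S\le S_i$ on $[j,i]$, and $K(i)<j$.

The $c_k$ are exactly the integers $j<i$ with $S_n<S_j$ for all $j<n<i$. Such an integer is a child of $i$ if and only if $S_j\le S_i$, and
\[
S_{c_k}-S_i=H(c_1)+\dots+H(c_{k-1})-X_{i-1}.
\]
The first $c_k$ that is not a child is $K(i)$. If there is none and $d<\infty$, then $H(i)=H(c_d)=\infty$.
\end{proof}

\subsection{Phase transitions for stationary increments}

\begin{theorem}[Phase transition]\label{thm:phase}
Let $X$ be a stationary ergodic real sequence. If $S_n\to-\infty$ a.s., then all components of the record graph are finite. Otherwise the graph is a.s.\ connected. It is then of class $\IF$ if
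\begin{itemize}
\item[(a)] $S_{-n}\to-\infty$ a.s., or
\item[(b)] $X_n=M_n-M_{n+1}$ for a stationary sequence $M_n\ge0$ with $\PP(M_0=0)>0$,
\end{itemize}
and of class $\II$ in all other cases. If $\E X_0=0$, the graph is of class $\IF$ if and only if (b) holds.
\end{theorem}

\begin{proof}
Let $\mathcal P=\{i:R(i)=i\}$ and $\mathcal B=\{i:H(i)=\infty\}$. By ergodicity, each of these sets is a.s.\ empty or a.s.\ unbounded in both directions.

If $S_n\to-\infty$, the last maximum of $(S_n)_{n\ge0}$ lies in $\mathcal P$. Conversely, suppose $\mathcal P\neq\emptyset$. For $i\in\mathcal P$ let $\Delta_i>0$ be the decrease of $S$ from $i$ to the next point of $\mathcal P$, and put $\Delta_i=0$ elsewhere. The ergodic theorem gives $S_i/i\to-\E\Delta_0\in[-\infty,0)$ as $i\to\infty$ along $\mathcal P$. Since $S_n<S_i$ for $n>i\in\mathcal P$, we get $S_n\to-\infty$. No edge passes over a point of $\mathcal P$, so all components are finite.

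Suppose $\mathcal P=\emptyset$. For $i<j$, the first ancestor of $i$ that is at least $j$ has $j$ as a descendant, by Lemma~\ref{lem:det}. So the graph is connected, and it is of class $\IF$ exactly when $\mathcal B\ne\emptyset$. Under (a), a maximum of $(S_n)_{n\le0}$ lies in $\mathcal B$. Under (b), so does any zero of $M$.

Conversely, let $\mathcal B\ne\emptyset$. The process $S$ is non-decreasing along $\mathcal B$. If it is a.s.\ constant there, then (b) holds with $M_n=\sup_kS_k-S_n$. Otherwise the ergodic theorem, applied as above, shows that $S_i/|i|$ has a negative limit as $i\to-\infty$ along $\mathcal B$. Since $S_j\le S_i$ for $j<i\in\mathcal B$, this gives (a).

If $\E X_0=0$, then $S_n/n\to0$ in both directions, which excludes both negative limits.
\end{proof}

\subsection{Distribution of the record tree in the three phases}

From now on $X$ is i.i.d.\ with step law $\mu$. Let $\eta$ be the law on $(0,\infty]$ of $-S_\tau$, with $\tau$ as in (R2) and the value $\infty$ on $\{\tau=\infty\}$. By time reversal, $H(0)\sim\eta$. Take independent variables $X_*\sim\mu$ and $H_1,H_2,\ldots\sim\eta$, and set
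\[
d=\min\{k\ge0:H_1+\dots+H_k>X_*\},\qquad H_*=H_1+\dots+H_d-X_*.
\]
Let $Q(a,\cdot)$ be the conditional law of the list $(H_1,\dots,H_d)$ given $H_*=a$. Write $GW(\eta,Q)$ for the ordered multi-type Galton-Watson tree whose root has type distributed as $\eta$, and in which the children of a vertex of type $a$, listed in decreasing order, have types distributed as $Q(a,\cdot)$.

With $\cT_1,\cT_2,\dots$ independent $GW(\eta,Q)$ trees of root types $H_1,H_2,\dots$, independent of $X_*$, define a measure $\zeta$ on pairs (number, forest) by
\[
\int\phi\,d\zeta=\sum_{k\ge0}\E\big[\phi(X_*-H_1-\dots-H_k;\,\cT_1,\dots,\cT_k);\ H_1+\dots+H_k\le X_*\big].
\]
Its total mass is $\E d$.

\begin{theorem}\label{thm:law}
Let $\mu$ be any step law.
\begin{enumerate}
\item The tree $D(0)$, with gaps as types, is a $GW(\eta,Q)$, and $\E d=\PP(R(0)>0)$.
\item Take i.i.d.\ $GW(\eta,Q)$ trees $\cT^0,\cT^1,\dots$ with root types $H^0,H^1,\dots$. Independently, take i.i.d.\ pairs $(W_n,\Phi_n)_{n\ge1}$ with law $\zeta$, the sequence being killed at each step with probability $1-\E d$. Let $o_0$ be the root of $\cT^0$. For each pair, add a vertex $o_n$ whose children are, in decreasing order, the roots of $\Phi_n$, then $o_{n-1}$, then the roots of the trees $\cT^r$, $r\ge1$, such that
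\[
W_1+\dots+W_{n-1}<H^0+\dots+H^{r-1}\le W_1+\dots+W_n.
\]
The tree so obtained, rooted at $o_0$, is distributed as $[T,0]$.
\item If $S_n\to-\infty$, then $[T,0]$ is finite and is the typical re-rooting of $GW(\eta,Q)$. If $S$ oscillates, the record graph is connected and of class $\II$. If $S_n\to+\infty$, it is connected and of class $\IF$. In this last case $[T,0]$ is the typically rooted joining of i.i.d.\ bushes, each made of a root carrying a copy of $\Phi_1$, and each vertex of the bi-infinite path is the smallest child of the next one.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: the descendants.} The variable $i-K(i)$ is a stopping time for $X_{i-1},X_{i-2},\dots$, and the typed tree $D(i)$ is a function of the increments read up to that time. Apply Lemma~\ref{lem:det} at $i=0$. By the strong Markov property, the typed trees $D(c_1),D(c_2),\dots$ are independent copies of $D(0)$, up to the first infinite one, and are independent of $X_{-1}$. Hence $(H(0);H(c_1),\dots,H(c_d))$ is distributed as $(H_*;H_1,\dots,H_d)$. Given these types, the subtrees of the children are independent, and each has the law of $D(0)$ conditioned on its root type. Iterating over the generations shows that $D(0)$ is a $GW(\eta,Q)$.

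\textbf{Step 2: the ancestors.} On $\{R(0)>0\}$, consider the pair formed by $S_{R(0)}$ and the subtrees of the siblings of $0$ that are larger than $0$. Translate the event $\{R(0)=n\}$ by $-n$ and sum over $n$. This replaces the vertex $0$ by a sum over the children $c_{k+1}$ of $0$. By Step 1 the pair has law $\zeta$, and in particular $\E d=\PP(R(0)>0)$. The pair is a function of $X_0,\dots,X_{R(0)-1}$. The corresponding pairs at the successive records of $0$ are therefore i.i.d.\ and independent of $(X_n)_{n<0}$.

Put $j_0=0$, $j_{r+1}=K(j_r)$ and $\cT^r=D(j_r)$. These trees are i.i.d.\ up to the first infinite one, and $S_{j_r}=H^0+\dots+H^{r-1}$. The $j_r$ with $r\ge1$ are the only negative integers that can have a positive parent. The parent of $j_r$ is the first ancestor of $0$ whose height is at least $S_{j_r}$. This proves part 2.

\textbf{Step 3: the phases.} The classes are given by Theorem~\ref{thm:phase}. Indeed, (a) is equivalent to $S_n\to+\infty$, and (b) makes $S$ bounded above, which for a random walk forces $S_n\to-\infty$.

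If $S_n\to-\infty$, translating by the last ancestor of $0$ gives
\[
\E\phi(T,0)=\E\Big[\mathbf 1\{R(0)=0\}\sum_{v\in D(0)}\phi(D(0),v)\Big],
\]
and the event $\{R(0)=0\}$ is independent of $D(0)$.

If $S_n\to+\infty$, condition on $H^0=\infty$. No tree $\cT^r$ with $r\ge1$ is then attached. So $o_{n-1}$ is the smallest child of $o_n$, and the bushes at $o_1,o_2,\dots$ are given by the i.i.d.\ forests $\Phi_n$. The two-sided sequence of bushes is stationary, hence i.i.d.
\end{proof}

For a skip-free walk every gap is $1$ or $\infty$, and Theorem~\ref{thm:law} reduces to the description in \cite{RC}.

\section{The record tree and two renewal processes}\label{sec:renewal}

\subsection{The information contained in the tree}

Let $\Pi$ denote restriction of a measure to $(0,\infty)$, and let $\Pi^c=I-\Pi$. An \textbf{expression} is a formula built from $\delta_0$, $F$ and $\check G$ by linear combinations, convolutions and applications of $\Pi$. For each step law, its value is a finite signed measure carried by $\Gamma$.

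\begin{proposition}\label{prop:data}
For two step laws $\mu$ and $\mu'$, the following are equivalent.
\begin{itemize}
\item[(a)] Their ordered record trees have the same distribution.
\item[(b)] They give the same value to $\theta(t)=\PP(D(0)=t)$ for every finite ordered tree $t$.
\item[(c)] $q=q'$, and they give the same value to $\PP(A_{k_j}>B_{l_j}\text{ for }1\le j\le n)$ for all $k_1\le\dots\le k_n$ and $l_1\le\dots\le l_n$.
\item[(d)] $q=q'$, and they give the same total mass to every expression.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

\emph{(b) implies (a) and (c).} We first show that $\theta$ determines the law of the whole record graph on $\Z$. Note that $q$ is the value of $\theta$ at the one-vertex tree, and that $X_i\ge0$ if and only if $R(i)=i+1$.

Suppose that $S_j<S_a$ for $a<j\le b$. The graph restricted to $[a,b]$ then consists of the isolated vertex $a$ and the trees $D(b),D(K(b)),\dots$, which fill $(a,b]$. By the strong Markov property, each such configuration has probability $\prod_i\theta(t_i)$, where the $t_i$ are its trees. So for any event $\mathcal E$ about the graph restricted to $[0,n]$, the function $\theta$ determines
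\[
q^{-k}\,\PP\big(X_{-k},\dots,X_{-1}<0,\ S_j<S_{-k}\text{ for }-k<j\le n,\ \mathcal E\big)
=\PP\big(\max_{0\le j\le n}S_j<A_k,\ \mathcal E\big),
\]
where $A$ is independent of $X$. As $k\to\infty$, this tends to $\PP(\mathcal E)$. Hence $\theta$ determines the law of the graph, and (a) follows.

For (c) we may assume $k_1\ge1$. Consider the event that the walk makes $k_1$ negative steps, then $l_1$ non-negative steps, then $k_2-k_1$ negative steps, and so on, while staying strictly below its starting point. This event is read from the graph, and its probability is $q^{k_n}p^{l_n}$ times the probability in (c).

\emph{(c) implies (d).} Call \emph{word} an expression $a_0*\Pi(a_1*\Pi(\cdots*\Pi(a_n)))$, with $n\ge0$, in which each $a_i$ is of the form $F^{*k}*\check G^{*l}$. The mass of a word is a probability of the kind in (c). The linear span of the words is stable under $\Pi$. It is stable under convolution by induction on the total number of symbols $\Pi$, using Baxter's identity
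\[
\Pi v*\Pi w=\Pi(v*\Pi w)+\Pi(\Pi v*w)-\Pi(v*w).
\]
This identity holds because $x+y>0$ forces $x>0$ or $y>0$. So every expression reduces to a linear combination of words, with coefficients that do not depend on the step law.

\emph{(d) implies (b).} Let $\eta_t(dx)=\PP(D(0)=t,\,H(0)\in dx)$. For the one-vertex tree, $\eta_t=qF$. If the root of $t$ carries the subtrees $t_1,\dots,t_d$, Lemma~\ref{lem:det} gives
\[
\eta_t=p\,\Pi\big(\eta_{t_d}*\Pi^c(\eta_{t_1}*\dots*\eta_{t_{d-1}}*\check G)\big).
\]
So $\eta_t$ is an expression, and $\theta(t)$ is its mass.
\end{proof}

\subsection{Thinning}

\begin{definition}\label{def:thin}
Let $(\xi_k)_{k\ge0}$ be a renewal process started at $0$ whose steps are memoryless on $\Gamma$, and put $N_\xi(t)=\#\{k\ge1:\xi_k\le t\}$. A step law $\mu'$ on $\Z$ is a \textbf{thinning} of $\mu$ if $q'=q$ and, for some such $\xi$ independent of $Y'$ and $Z$,
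\[
Y\overset{\mathcal D}{=}\xi_{Y'},\qquad Z'\overset{\mathcal D}{=}N_\xi(Z).
\]
\end{definition}

Thus $Z'$ is a mixed Poisson or mixed binomial variable, and $Y$ is a sum of $Y'$ independent exponential or geometric variables.

\begin{lemma}\label{lem:thin}
A step law and its thinnings have the same ordered record tree in distribution.
\end{lemma}

\begin{proof}
Take $A'$, $B$ and $\xi$ independent, and put $A_k=\xi_{A'_k}$ and $B'_l=N_\xi(B_l)$. Then $A$ is a renewal process with step $F$, independent of $B$. Since $N_\xi$ has stationary independent increments along $\Gamma$, the process $B'$ is a renewal process with step $G'$, independent of $A'$. Moreover $A_k>B_l$ if and only if $A'_k>B'_l$. Apply Proposition~\ref{prop:data}.
\end{proof}

\subsection{Residual lives}

We will need to exchange the roles of the upward and downward steps, which changes the treatment of ties. Let $J$ be $(0,\infty)$ or $[0,\infty)$, and let $J^c=\R\setminus J$. A \textbf{$J$-pair} consists of a law $F$ on $J$ and a law $G$ on $-J^c$, both different from $\delta_0$. A step law gives the $(0,\infty)$-pair $(F,G)$ and the $[0,\infty)$-pair $(G,F)$. For a $J$-pair, the notations $Y,Z,A,B,\Gamma,h$ keep their meaning, and $\Pi$ denotes restriction to $J$.

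For $l\ge1$, let $\rho_l$ be the law of $A_k-B_l$ at the first $k$ for which this difference lies in $J$. Then
\begin{equation}\label{eq:rho}
\rho_l=\sum_{k\ge0}\Pi\big(F*\Pi^c(F^{*k}*\check G^{*l})\big),
\end{equation}
with convergence in total variation. Put $\bar\rho_L=L^{-1}(\rho_1+\dots+\rho_L)$ and $m=\E Y$. If $m<\infty$, let $\gamma$ be $1/m$ times Lebesgue measure on $J$ when $\Gamma=\R$, and $h/m$ times counting measure on $J\cap\Gamma$ otherwise.

\begin{lemma}\label{lem:res}
If $m=\infty$, then $\bar\rho_L([0,M])\to0$ for every $M$. If $m<\infty$, then $\bar\rho_L$ converges weakly to the probability
\[
F_e(dx)=\PP(x-Y\notin J)\,\gamma(dx),\qquad\text{that is,}\qquad F_e=\gamma*(\delta_0-F).
\]
\end{lemma}

\begin{proof}
Since $B_l\to\infty$, the lemma follows from (R1) unless $m<\infty$ and $F$ has a span $a$. In that case write $B_l=n_la+b_l$ with $n_l\in\Z$, where $b_l\in[0,a)$ if $0\notin J$ and $b_l\in(0,a]$ if $0\in J$. Then $A_k-B_l\in J$ if and only if $A_k>n_la$. By (R1), $\rho_l$ is asymptotic in total variation to the law of $V-b_l$, with $V$ independent of $b_l$.

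The Ces\`aro means of $\E e^{2\pi ijB_l/a}=(\E e^{2\pi ijZ/a})^l$ tend to $1$ if $jZ\in a\Z$ a.s., and to $0$ otherwise. So the Ces\`aro means of the law of $b_l$ tend to the uniform law on $\Gamma/a\Z$. If $b$ has this law, then $V-b$ has law $F_e$.
\end{proof}

\section{Characterization of the Galton-Watson record trees}\label{sec:GW}

\begin{theorem}\label{thm:GW}
For any step law $\mu$, the following are equivalent.
\begin{itemize}
\item[(i)] As an unordered tree, $[T,0]$ is a $TGWT$, an $EGWT$ or a unimodularised bi-variate $EKT$.
\item[(ii)] Given that $D(0)$ is finite, its numbers of vertices and of leaves have the same joint law as those of some a.s.\ finite Galton-Watson tree.
\item[(iii)] $F$ is memoryless on $\Gamma$.
\end{itemize}
In that case, put $N(t)=\#\{k\ge1:A_k\le t\}$ and
\[
\pi(0)=q,\qquad \pi(k)=p\,\PP(N(Z)=k-1),\quad k\ge1,
\]
with $Z$ independent of $A$. The ordered tree $[T,0]$ is distributed as the record tree of the skip-free walk with step law $\pi(\cdot+1)$, whose mean is $\E X_0/\E Y$.
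\end{theorem}

\begin{proof}
Under (iii), take $\xi$ with step $F$ and $Y'=1$ in Definition~\ref{def:thin}. Lemma~\ref{lem:thin} gives the last assertion, and (i) follows from the skip-free case \cite{RC,BRC}. In each of the three trees in (i), the descendant tree of the root, given that it is finite, is a Galton-Watson tree by the branching property. So (i) implies (ii). Now assume (ii).

\textbf{Step 1: the counts $N(B_l)$ have the marginals of a random walk.} Let $\Theta(s,t)$ be the generating function of the numbers of leaves and of other vertices of $D(0)$, restricted to the event that $D(0)$ is finite. The size of $D(0)$ is the first time at which the partial sums of $X_{-1},X_{-2},\dots$ are negative. A vertex $i$ is a leaf if and only if $X_{i-1}<0$. Apply (R2) with $z=qs+pt$ to the step law obtained from $\mu$ by weighting negative steps by $s$ and the others by $t$. This gives
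\[
-\log(1-\Theta(s,t))=\sum_{k+l\ge1}\frac1{k+l}\binom{k+l}{k}(qs)^k(pt)^l\,\PP(A_k>B_l).
\]

Let $\beta$ be the offspring law in (ii) and $c=\PP(|D(0)|<\infty)>0$. The Galton-Watson equation for $\Theta/c$ reads
\[
\Theta=c\beta(0)s+t\,\Theta\,\psi(\Theta),\qquad \psi(w)=\sum_{j\ge0}\beta(j+1)(w/c)^j.
\]
By Lagrange inversion, the coefficient of $s^kt^l$ in $-\log(1-\Theta)$ is
\[
\frac1{k+l}\binom{k+l}{k}(c\beta(0))^k\,[w^{k-1}]\frac{\psi(w)^l}{1-w}.
\]
Comparing at $(k,l)=(1,0)$ gives $c\beta(0)=q$. Since $\PP(A_k>B_l)=\PP(N(B_l)\le k-1)$, the other coefficients give, with $\varphi=\psi/p$,
\begin{equation}\label{eq:power}
\E w^{N(B_l)}=\varphi(w)^l,\qquad l\ge0,\quad 0\le w\le1.
\end{equation}

\textbf{Step 2: $Y$ has an exponential moment.} At $w=0$ we get $\PP(Y>B_l)=\varphi(0)^l$. Since $B_l\to\infty$, we have $\varphi(0)<1$. Choose $M$ with $\PP(Z\le M)>\varphi(0)$. Then
\[
\PP(Y>Ml)\,\PP(Z\le M)^l\le\varphi(0)^l,
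\]
so $f(z)=\E e^{zY}$ is finite on some interval $[0,z_0)$.

\textbf{Step 3: a differential equation for $f$.} Fix $z\in(0,z_0)$, put $g(z)=\E e^{-zZ}$, and consider the tilted laws
\[
F_z(dy)=e^{zy}F(dy)/f(z),\qquad G_z(dy)=e^{-zy}G(dy)/g(z).
\]
They form a $(0,\infty)$-pair with the same group $\Gamma$, and $F_z$ has mean $\dot f(z)/f(z)$, where $\dot f$ is the derivative of $f$. Denote by $\E_z$ and $\rho_{l,z}$ the expectation and the residual laws for this pair. The event $\{N(B_l)=k-1\}$ depends only on the first $k$ steps of $A$ and the first $l$ steps of $B$. So
\[
\PP(N(B_l)=k-1)=f(z)^kg(z)^l\,\E_z\big[e^{-z(A_k-B_l)};\,N(B_l)=k-1\big].
\]
Multiply by $f(z)^{-(k-1)}$, sum over $k$ and use \eqref{eq:power}:
\[
\Big(\frac{\varphi(1/f(z))}{g(z)}\Big)^{l}=f(z)\,\hat\rho_{l,z}(z).
\]
Let $\chi(z)=1/z$ if $\Gamma=\R$, and $\chi(z)=h/(e^{hz}-1)$ otherwise. We have $\hat F_z(z)=1/f(z)$. By Lemma~\ref{lem:res}, the Ces\`aro means of the right-hand side converge to
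\[
f(z)\cdot\chi(z)\frac{f(z)}{\dot f(z)}\cdot\Big(1-\frac1{f(z)}\Big)\in(0,\infty).
\]
The left-hand side is a geometric sequence in $l$ with non-negative ratio. Its Ces\`aro limit can be finite and positive only if the ratio is $1$, and the limit is then $1$. Therefore
\[
\frac{\dot f(z)}{f(z)(f(z)-1)}=\chi(z),\qquad 0<z<z_0.
\]

\textbf{Step 4: conclusion.} The left-hand side is the derivative of $\log(1-1/f)$. Integrating, and finding the constant by letting $z\to0$, we obtain
\[
1-\frac1{f(z)}=z\,\E Y\quad\text{if }\Gamma=\R,\qquad
1-\frac1{f(z)}=\frac{\E Y}{h}(1-e^{-hz})\quad\text{if }\Gamma=h\Z.
\]
So $f$ is the moment generating function of the memoryless law on $\Gamma$ with mean $\E Y$.
\end{proof}

\begin{example}
The walk with step density $e^{-|x|}/2$ has record tree $EGWT(\pi)$ with $\pi(k)=2^{-k-1}$. Gaussian, uniform and Cauchy steps do not give Galton-Watson trees. If $\Gamma=\Z$ and the steps are bounded below, the skip-free assumption of \cite{RC} is necessary.
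\end{example}

\section{Recovering the walk from its record tree}\label{sec:rigid}

Proposition~\ref{prop:data} gives only the masses of expressions. We show that these masses determine Laplace transforms. The idea is to manufacture a memoryless variable out of the stationary residual life $F_e$.

For $0<\lambda<1$, put $u_0(\lambda)=\lambda$ and, for $h>0$,
\[
e^{-hu_h(\lambda)}=\begin{cases}1-\lambda h&\text{if }0\notin J,\\ (1+\lambda h)^{-1}&\text{if }0\in J.\end{cases}
\]
This will be used when $m=1$, so that $h\le1$ in the first case.

\begin{proposition}\label{prop:laplace}
Consider two $J$-pairs that give the same total mass to every expression. If $m<\infty$, then $m'<\infty$. If the pairs are scaled so that $m=m'=1$, then the values $r,r'$ of any expression satisfy
\begin{equation}\label{eq:laplace}
\int_{J^c}e^{u_h(\lambda)x}\,r(dx)=\int_{J^c}e^{u_{h'}(\lambda)x}\,r'(dx),\qquad 0<\lambda<1.
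\end{equation}
\end{proposition}

\begin{proof}
Say that two measures $\nu,\nu'$ are \emph{matched} if $(\nu,\nu')$ is a limit in total variation of pairs of values of expressions. Matching is preserved by linear combinations, convolution and $\Pi$. Matched measures give the same mass to $J$ and the same mass to $J^c$. By \eqref{eq:rho}, $\bar\rho_L$ and $\bar\rho_L'$ are matched.

\textbf{Step 1: $m'<\infty$.} The laws $\bar\rho_L$ are tight by Lemma~\ref{lem:res}. So there is a $j$ such that $(\bar\rho_L*\check G^{*j})(J)\le1/2$ for all $L$. The same bound then holds for the second pair. If $m'$ were infinite, Lemma~\ref{lem:res} would make $(\bar\rho'_L*\check G'^{*j})(J)$ tend to $1$. Hence $m'<\infty$. Scaling does not change the masses of expressions, so we now take $m=m'=1$.

\textbf{Step 2: inserting $F_e$.} For $n\ge1$, the laws $\bar\rho_L^{*n}$ converge weakly to $F_e^{*n}$. The limit has no atom if $\Gamma=\R$, and otherwise the convergence holds in total variation. In both cases $\bar\rho_L^{*n}(J^c-x)\to F_e^{*n}(J^c-x)$ for every $x$. By dominated convergence, for every expression and every $n\ge0$,
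\[
(F_e^{*n}*r)(J^c)=(F_e'^{*n}*r')(J^c).
\]
For $k\ge1$, define the positive measure of mass $k$
\[
\gamma_k=\gamma*(\delta_0-F^{*k})=F_e*(\delta_0+F+\dots+F^{*(k-1)}).
\]
The second factor is an expression. Therefore
\begin{equation}\label{eq:taylor}
(\gamma_k^{*n}*r)(J^c)=(\gamma_k'^{*n}*r')(J^c),\qquad n\ge0.
\end{equation}

\textbf{Step 3: analytic continuation.} The transform $\hat\gamma(u)$ equals $1/u$ if $\Gamma=\R$. On a lattice it equals $h/(e^{hu}-1)$ if $0\notin J$, and $h/(1-e^{-hu})$ if $0\in J$. For $0<\lambda<1$, the function $\lambda\hat\gamma/(1+\lambda\hat\gamma)$ is thus the transform of a probability $e_\lambda$. In the three cases, $e_\lambda$ is respectively
\begin{itemize}
\item exponential with rate $\lambda$;
\item geometric on $\{h,2h,\dots\}$ with ratio $1-\lambda h$;
\item geometric on $\{0,h,\dots\}$ with ratio $(1+\lambda h)^{-1}$.
\end{itemize}
For $\varepsilon\sim e_\lambda$, it follows that
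\begin{equation}\label{eq:tail}
\PP(x+\varepsilon\in J)=e^{u_h(\lambda)x},\qquad x\in\Gamma\cap J^c.
\end{equation}
Since $\hat\gamma_k=\hat\gamma(1-\hat F^k)$, we have
\begin{equation}\label{eq:factor}
(1+\lambda\hat\gamma_k)(1-\hat e_\lambda)=1-\hat e_\lambda\hat F^k
\end{equation}
for $\operatorname{Re}u>0$, and by continuity for $\operatorname{Re}u\ge0$.

Let $\operatorname{Re}u\ge0$. If $e^{-ux}=1$ for all $x\in\Gamma$, then $1+\lambda\hat\gamma_k(u)=1+\lambda k$. Otherwise $|\hat e_\lambda(u)|<1$, and \eqref{eq:factor} shows that $1+\lambda\hat\gamma_k(u)\neq0$. The measure $\gamma_k$ is absolutely continuous when $\Gamma=\R$. So by (R3), $\delta_0+\lambda\gamma_k$ has an inverse $\nu_{k,\lambda}$ for every $\lambda\in[0,1)$.

Inversion is holomorphic in a Banach algebra. Hence $\lambda\mapsto(\nu_{k,\lambda}*r)(J^c)$ is analytic in a neighbourhood of $[0,1)$. Its Taylor coefficients at $0$ are $(-1)^n(\gamma_k^{*n}*r)(J^c)$. The same holds for the second pair, so \eqref{eq:taylor} gives
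\begin{equation}\label{eq:resolvent}
(\nu_{k,\lambda}*r)(J^c)=(\nu'_{k,\lambda}*r')(J^c),\qquad 0<\lambda<1.
\end{equation}

\textbf{Step 4: letting $k\to\infty$.} By \eqref{eq:factor} and uniqueness of Laplace transforms,
\[
\nu_{k,\lambda}=(\delta_0-e_\lambda)*\sum_{n\ge0}(e_\lambda*F^{*k})^{*n}
\]
on bounded sets. This describes an alternating renewal process. Take independent variables $\varepsilon_n\sim e_\lambda$ and $\alpha_n\sim F^{*k}$, and put $C_n=\sum_{i=1}^n(\varepsilon_i+\alpha_i)$. Then
\[
\nu_{k,\lambda}(J^c-x)=\sum_{n\ge0}\PP\big(x+C_n\in J^c,\ x+C_n+\varepsilon_{n+1}\in J\big).
\]
The events in this sum are disjoint, so the sum lies in $[0,1]$. Those with $n\ge1$ are contained in $\{x+\alpha_1\in J^c\}$, whose probability tends to $0$ as $k\to\infty$. The sum therefore converges to $\mathbf 1\{x\in J^c\}\,\PP(x+\varepsilon_1\in J)$. By \eqref{eq:tail} and dominated convergence, \eqref{eq:resolvent} becomes \eqref{eq:laplace} in the limit.
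\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\mu$ be a step law with $\E X_0^+<\infty$ or $\E X_0^-<\infty$, and let $\mu'$ be any step law. Their ordered record trees have the same distribution if and only if, after each walk is multiplied by a suitable positive constant, the two laws are equal or one is a thinning of the other. In particular, if both laws are non-lattice, their record trees have the same distribution if and only if $\mu'$ is a rescaling of $\mu$.
\end{theorem}

\begin{proof}
Scaling does not change the record graph, so sufficiency is Lemma~\ref{lem:thin}. Assume that the trees have the same distribution. By Proposition~\ref{prop:data}, $q=q'$ and every expression has the same mass for both laws.

If $\E Y<\infty$, we use the $(0,\infty)$-pairs $(F,G)$ and $(F',G')$, so that $m=\E Y$. Otherwise $\E Z<\infty$, and we use the $[0,\infty)$-pairs $(G,F)$ and $(G',F')$, so that $m=\E Z$. In the latter case, the reflection $x\mapsto-x$ exchanges the two kinds of expressions, since it turns restriction to $[0,\infty)$ into restriction to $(-\infty,0]$. In both cases Proposition~\ref{prop:laplace} applies. Rescale so that $m=m'=1$. The roles of $\mu$ and $\mu'$ are now symmetric, and we may assume $h\le h'$. Below, $Y$ and $Z$ refer to the downward and upward steps.

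\textbf{Step 1: if $h=h'$, then $\mu=\mu'$.} In this case \eqref{eq:laplace} equates two Laplace transforms on an interval. So $r=r'$ on $J^c$ for every expression. Up to reflection, $\mu^{*n}$ is an expression. Hence $\mu^{*n}$ and $\mu'^{*n}$ coincide, for all $n$, on one fixed open half-line with endpoint $0$. Both laws charge this half-line, and (R4) gives $\mu=\mu'$.

From now on $h<h'$. Let $\xi$ be the renewal process whose steps are memoryless on $\Gamma$ with mean $h'$. These steps are not constant. We show that $\mu'$, rescaled by $1/h'$, is the thinning of $\mu$ associated with $\xi$.

\textbf{Step 2: the case $m=\E Y$.} Equation \eqref{eq:laplace} for $r=\check G$ reads
\[
\E e^{-u_h(\lambda)Z}=\E(1-\lambda h')^{Z'/h'}.
\]
For $t\in\Gamma$ with $t\ge0$, the variable $N_\xi(t)$ is Poisson with mean $t/h'$ if $h=0$, and binomial with parameters $t/h$ and $h/h'$ otherwise. In both cases $\E(1-\lambda h')^{N_\xi(t)}=e^{-u_h(\lambda)t}$. Hence $Z'/h'\overset{\mathcal D}{=}N_\xi(Z)$.

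Let $\tilde\mu$ be the step law with $\tilde q=q$, $\tilde Y=\xi_{Y'/h'}$ and $\tilde Z=Z$. It generates $\Gamma$, since $\tilde Y$ does, and $\E\tilde Y=\E Y'=1$. The law $\mu'$ rescaled by $1/h'$ is a thinning of $\tilde\mu$. By Lemma~\ref{lem:thin}, $\tilde\mu$ has the same record tree as $\mu$. Step 1, applied to $\mu$ and $\tilde\mu$, gives $\tilde\mu=\mu$.

\textbf{Step 3: the case $m=\E Z$.} Now \eqref{eq:laplace}, for $r$ the law of $-Y$, reads
\[
\E e^{-u_h(\lambda)Y}=\E(1+\lambda h')^{-Y'/h'}.
\]
The transforms of the exponential and geometric laws give $\E e^{-u_h(\lambda)\xi_1}=(1+\lambda h')^{-1}$. Hence $Y\overset{\mathcal D}{=}\xi_{Y'/h'}$.

Let $\tilde\mu$ be the step law with $\tilde q=q$, $\tilde Y=Y'$ and $\tilde Z=h'N_\xi(Z)$. It generates $h'\Z$, since $\PP(N_\xi(Z)=1)>0$, and $\E\tilde Z=\E Z=1$. After rescaling by $1/h'$ it is a thinning of $\mu$, so it has the same record tree as $\mu'$. Step 1, applied to $\mu'$ and $\tilde\mu$, gives $\tilde\mu=\mu'$.

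Finally, a thinning is a lattice law, which gives the last assertion.
\end{proof}

\begin{remark}
The hypothesis on the mean serves to make $F_e$ a finite measure. When $\E X_0^+=\E X_0^-=\infty$, Proposition~\ref{prop:laplace} shows that any step law with the same record tree also has both means infinite. We do not know whether the conclusion of Theorem~\ref{thm:rigid} holds within this class. Theorems~\ref{thm:phase}, \ref{thm:law} and~\ref{thm:GW} do cover it.
\end{remark}

\end{document}
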